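\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Aff}{\mathbf A}
\newcommand{\Pro}{\mathbf P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title{On the Grothendieck--Serre principle for smooth intersections of two quadrics over regular local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a regular local ring, possibly ramified, in which $2$ is invertible and whose residue field has more than $48$ elements. We prove that a smooth intersection of two quadrics over $R$ has an $R$-point as soon as it has a point over the fraction field. In particular this holds for del Pezzo surfaces of degree four. With the same bound on the residue fields, the statement also holds for regular semi-local domains which contain a field or are unramified, and there $2$ need not be invertible. Unlike principal bundles and quadrics, these schemes have moduli and are not homogeneous. The main step is a Springer theorem for pairs of quadratic forms over semi-local rings. It is derived from a universal Pfaffian formula.
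\end{abstract}

\section{Introduction}
\label{Introduction}

Let $R$ be a commutative ring and let $V$ be a free $R$-module of rank $N+1$. A pair $q=(q_0,q_1)$ of quadratic forms on $V$ is called {\it smooth} if the closed subscheme
$$X_q=\{q_0=q_1=0\}\subset\Pro^N_R$$
is smooth over $R$ of relative dimension $N-2$. If $R$ is semi-local, an $R$-point of $X_q$ is a unimodular common zero of $q_0$ and $q_1$, taken up to a unit. {\it We always assume that $N\geq4$. A field with ``more than $c$ elements'' may be infinite.}

The conjecture of Grothendieck and Serre says that a principal bundle under a reductive group scheme over a regular local ring has a section if it has a rational section. For rings containing an infinite field it is proved in \cite{FP}. For rings containing a finite field it is proved in the series of papers which starts with \cite{Pan2}; see also \cite{Pan3}. The unramified case is the subject of the recent preprint \cite{Liu}.

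Colliot-Th\'el\`ene \cite{CT} conjectured that smooth projective quadrics obey the same principle. For rings containing a field of characteristic different from $2$ this is proved in \cite{Pan1}, \cite{PP} and \cite{Sc}. Unramified rings in which $2$ is invertible are treated in \cite{PG}, and ramified rings in \cite{Tu}.

All these results concern homogeneous spaces. We prove the principle for a class of Fano schemes which are not homogeneous and whose geometric fibres vary in moduli.

\begin{thm}
\label{Main}
Let $R$ be a regular semi-local domain with fraction field $K$. Assume that each residue field of $R$ at a maximal ideal has more than $48$ elements, and that one of the following holds:
\begin{itemize}
\item[\rm(a)] $R$ is local and $2$ is invertible in $R$;
\item[\rm(b)] for every prime number $p$ the ring $R/pR$ is regular or zero.
\end{itemize}
Let $q$ be a smooth pair over $R$. If $X_q(K)\neq\emptyset$, then $X_q(R)\neq\emptyset$.
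\end{thm}

Condition (a) allows arbitrary ramification. Condition (b) covers the rings which contain a field and the unramified rings of mixed characteristic. The core of the proof is the next result, in which no regularity is assumed.

\begin{thm}
\label{Springer}
Let $R$ be a semi-local ring such that each residue field at a maximal ideal has more than $48$ elements. Let $q$ be a smooth pair over $R$, and let $R'$ be a finite \'etale $R$-algebra of constant odd rank. If $X_q(R')\neq\emptyset$, then $X_q(R)\neq\emptyset$.
\end{thm}

Over a field, Theorem \ref{Springer} follows from Springer's theorem and the theorem of Amer \cite{Am} and Brumer \cite{Br}; for surfaces see also \cite{Co}. For a single quadratic form over a semi-local ring the corresponding statement is proved in \cite{PR}, \cite{Sc} and \cite{GN}.

The argument over a field does not carry over to rings. It produces an isotropic polynomial vector for $q_0+tq_1$ and then lowers its degree. Over a local ring the coordinates of that vector may acquire a common factor modulo the maximal ideal, and the zero obtained at the end is then not unimodular. We avoid this with a formula which gives an isotropic vector of degree at most $(n-1)/2$ from a point of odd degree $n$, and we show that for general data nothing degenerates.

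\begin{cor}
\label{Cor}
Let $R$ and $K$ be as in Theorem \ref{Main}.
\begin{itemize}
\item[\rm(i)] Let $X$ be a smooth projective $R$-scheme whose geometric fibres are del Pezzo surfaces of degree $4$. If $X(K)\neq\emptyset$, then $X(R)\neq\emptyset$.
\item[\rm(ii)] Assume that the residue fields of $R$ are infinite. Let $f_0,f_1$ be quadratic forms over $R$ in at least four variables, and let $\alpha_0,\alpha_1\in R$ be such that the pair $(f_0-\alpha_0w^2,\,f_1-\alpha_1w^2)$ is smooth, where $w$ is a new variable. If the system $f_0=\alpha_0$, $f_1=\alpha_1$ has a solution over $K$, then it has a solution over $R$.
\end{itemize}
\end{cor}

These results do not settle the ramified case of the Grothendieck--Serre conjecture itself. They also leave out small residue fields and rings ramified at $2$. The bound $48$ comes from a degree count, and we have no reason to think that it is needed.

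The general plan is to construct a point of odd degree first and then to descend it. This plan is due to Panin \cite{Pan1}, and the use of Gabber's alterations in it is due to Panin and Pimenov \cite{PP}. For the first half we give a direct argument by linkage, a device which goes back to Hironaka \cite{Hi}. We claim no priority for that half, which should be compared with \cite{PP}, \cite{PG} and \cite{Tu}. The contribution of this paper is the descent.

Section 2 deals with quasi-sections and their linkage. In Section 3 we state two results on smooth pairs, Theorems \ref{ThMoving} and \ref{ThFormula}. They are proved in Sections 5 and 4 respectively. A point of odd degree is constructed in Section 6. Section 7 contains the proofs of the results stated above.

\section{Quasi-sections}
\label{QuasiSections}

In this section $R$ is a regular semi-local domain with {\bf infinite residue fields}, and $K$ is its fraction field. For a projective $R$-scheme $Y$, let $h(Y)$ be the largest dimension of a fibre of $Y$ over a closed point of $\Spec R$. If $Y_K$ is finite, put $\deg Y=\dim_K\Gamma(Y_K,\mathcal O)$.

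\begin{defn}
A quasi-section of an $R$-scheme $X$ is a projective $R$-scheme $Y$ together with an $R$-morphism $Y\to X$, such that $Y\to\Spec R$ is a local complete intersection morphism of virtual relative dimension $0$.
\end{defn}

The condition means that any closed embedding of $Y$ into a smooth $R$-scheme of relative dimension $m$ is a regular embedding of codimension $m$; see \cite[B.7]{Fu}. So $Y_K$ is finite, but $h(Y)$ may be positive.

\begin{lem}
\label{Link}
Let $Z$ be a flat projective $R$-scheme with fibres of pure dimension $m\geq1$. Let $Y\subset Z$ be a non-empty closed subscheme which is regularly embedded of codimension $m$. Let $\tilde Z$ be the blow-up of $Z$ along $Y$, with exceptional divisor $E$. Let $\mathcal S$ be a finite family of locally closed subsets of $\tilde Z$. Then there are a line bundle $L$ on $\tilde Z$ and sections $\sigma_1,\dots,\sigma_m$ of $L$, with common zero scheme $Y'$, such that
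\begin{itemize}
\item[\rm(i)] for all $S\in\mathcal S$ and all $i$, the section $\sigma_i$ vanishes at no generic point of $S\cap\{\sigma_1=\dots=\sigma_{i-1}=0\}$;
\item[\rm(ii)] $Y'_K$ is finite, and the intersection number $(L_K^m)$ is congruent to $\deg Y$ modulo $2$;
\item[\rm(iii)] $h(Y')\leq\max(h(Y)-1,0)$, and $Y'\cap E=\emptyset$ if $h(Y)=0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $I$ be the ideal sheaf of $Y$. Choose an even $e$ such that $I(e)$ is generated by the finite $R$-module $H=H^0(Z,I(e))$. Then $H$ generates the line bundle $L=\mathcal O(e)\otimes\mathcal O(-E)$ on $\tilde Z$. Enlarge $\mathcal S$ by the set $\tilde Z_K$ and by the sets $E_s$ and $\tilde Z_s-E_s$, for all closed points $s$ of $\Spec R$.

The elements of $H$ which vanish at a given point of $\tilde Z$ form a proper submodule. By Nakayama's lemma, a proper submodule has proper image in $H/\mm H$ for some maximal ideal $\mm$. The residue fields are infinite, so the Chinese remainder theorem shows that $H$ is not a finite union of proper submodules. Thus the $\sigma_i$ can be chosen one after another so that (i) holds.

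The divisor $E$ is a $\Pro^{m-1}$-bundle over $Y$. So $\dim E_s\leq h(Y)+m-1$, whereas $\tilde Z_s-E_s$ and $\tilde Z_K$ have dimension at most $m$. Now (i) gives the finiteness of $Y'_K$ and the inequality in (iii). If $h(Y)=0$, then the proper $R$-scheme $Y'\cap E$ has empty closed fibres, hence is empty.

Finally, $Y_K$ is finite. So $\mathcal O(1)$ is trivial near $Y_K$ and $E_K=\Pro^{m-1}\times Y_K$. Therefore
$$(L_K^m)=e^m(\mathcal O_{Z_K}(1)^m)+((-E_K)^m)=e^m(\mathcal O_{Z_K}(1)^m)-\deg Y.\qedhere$$
\end{proof}

\begin{prop}
\label{Etale}
Let $X$ be a smooth projective $R$-scheme of constant relative dimension which has a quasi-section of odd degree. Then $X(R')\neq\emptyset$ for some finite \'etale $R$-algebra $R'$ of odd rank.
\end{prop}

\begin{proof}
Let $Y$ be a quasi-section of odd degree with $h(Y)$ minimal. Embed $Y$ over $X$ into $Z=X\times\Pro^j$, with $j\geq1$. Let $m$ be the relative dimension of $Z$. The embedding is regular of codimension $m$.

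Apply Lemma \ref{Link} with $\mathcal S=\{\tilde Z\}$. The blow-up of a regular embedding is a local complete intersection morphism of virtual relative dimension $0$. So $\tilde Z$ is Cohen--Macaulay, and by (i) the $\sigma_i$ form a regular sequence. Hence $Y'$ is a quasi-section, and its degree $(L_K^m)$ is odd. By (iii) and minimality, $h(Y)=0$.

Let $I$ be the ideal sheaf of $Y$ in $Z$. Choose an even $e$ such that $I(e-1)$ is globally generated, and put $H=H^0(Z,I(e))$. Let $\Omega$ be an algebraic closure of the residue field at a maximal ideal of $R$. We claim that a general tuple $\tau\in(H\otimes\Omega)^m$ has two properties:
\begin{itemize}
\item[(1)] it generates $I(e)$ at each point of $Y_\Omega$;
\item[(2)] at each of its zeros in $Z_\Omega-Y_\Omega$ its Jacobian is invertible.
\end{itemize}
Property (1) holds because $Y_\Omega$ is finite and $I/I^2$ is locally free of rank $m$. At each closed point of $Z_\Omega-Y_\Omega$, the space $H\otimes\Omega$ maps onto the $1$-jets of $\mathcal O(e)$. So the failure of (2) at that point is a condition of codimension $m+1$. As $\dim Z_\Omega=m$, the claim follows.

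The residue fields being infinite, there is $\tau\in H^m$ which has both properties over every maximal ideal. By (1) and Nakayama's lemma, the zero scheme of $\tau$ is a disjoint union $Y\sqcup Y''$. By (2), the projective $R$-scheme $Y''$ is \'etale along its closed fibres. So it is finite \'etale. By B\'ezout's theorem on $Z_K$, the number $\deg Y+\deg Y''$ is divisible by $e$. Thus $\deg Y''$ is odd, and we take $R'=\Gamma(Y'',\mathcal O)$.
\end{proof}

\section{Smooth pairs}
\label{SmoothPairs}

Regard a pair of quadratic forms over a ring $A$ as a map $q:V\to A^2$, and put
$$b(x,y)=(b_0(x,y),b_1(x,y))=q(x+y)-q(x)-q(y).$$
For $\xi,\eta\in A^2$, let $\xi\wedge\eta\in A$ be their determinant.

Suppose that $q$ is a smooth pair. By the Jacobian criterion, the map $b(x,-):V\to A^2$ is onto for every unimodular zero $x$ of $q$. Its kernel is a projective module of rank $N-1$ containing $x$. We denote it by $T_x$. Over an algebraically closed field, $X_q$ is a smooth complete intersection of positive dimension. So it is irreducible and lies in no hyperplane. We write $\hat X_q\subset V-\{0\}$ for the punctured cone over it.

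\begin{defn}
Let $q$ be a smooth pair over a semi-local ring $A$. A unimodular zero $x$ of $q$ is called ordinary if the restrictions of $q_0$ and $q_1$ to $T_x$ are linearly independent modulo each maximal ideal of $A$.
\end{defn}

A general plane meets $X_q$ in four points. A plane with triple contact at $x$ therefore gives one more point. We need this classical construction as a polynomial map. Let $x$ be a unimodular zero. Fix a linear section $\varepsilon:A^2\to V$ of $b(x,-)$. For $(a,a')\in T_x\times T_x$ put
$$c=a'-\varepsilon(q(a)),$$
$$D_1=b(a,c)\wedge q(c),\qquad D_2=q(c)\wedge q(a),\qquad D_3=q(a)\wedge b(a,c),$$
\begin{equation}
\label{Rho}
\rho_x(a,a')=(D_2^2-D_1D_3)\,x+D_2D_3\,a+D_3^2\,c.
\end{equation}
Since $b(x,a)=0$ and $b(x,c)=-q(a)$, one has
$$q(\alpha x+\beta a+\gamma c)=(\beta^2-\alpha\gamma)\,q(a)+\beta\gamma\,b(a,c)+\gamma^2q(c).$$
Hence
$$q(\rho_x(a,a'))=D_3^3\bigl(D_1\,q(a)+D_2\,b(a,c)+D_3\,q(c)\bigr)=0.$$
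In the variables $(a,a')$, the degrees of $c,D_3,D_2,D_1$ are at most $2,5,6,7$. So $\rho_x$ is a polynomial map {\bf of degree at most $12$}. It commutes with base change, and $\rho_x(\mu a,\mu^2a')=\mu^{12}\rho_x(a,a')$.

The proof of Theorem \ref{Springer} rests on the following two results.

\begin{thm}
\label{ThMoving}
Let $q$ be a smooth pair over an algebraically closed field $\Omega$, and let $x\in\hat X_q$.
\begin{itemize}
\item[\rm(1)] If $x$ is ordinary, then the non-zero values of $\rho_x$ are dense in $\hat X_q$.
\item[\rm(2)] If $x$ is not ordinary, then $N=4$, the point $x$ lies on a line of $X_q$, and some non-zero value of $\rho_x$ lies on no line of $X_q$.
\end{itemize}
\end{thm}

\begin{thm}
\label{ThFormula}
Let $n\geq3$ be odd. Consider triples $(q,P,z)$ over a ring $A$, where $q$ is a pair of quadratic forms on $V=A^{N+1}$, the polynomial $P\in A[s]$ is monic of degree $n$, and $z\in V[s]$ has degree less than $n$ and satisfies
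$$q_0(z)\equiv q_1(z)\equiv0\pmod P.$$
There is a vector $y(q,P,z)\in V$, whose coordinates are universal polynomials over $\ZZ$ in the coefficients of $q$, $P$ and $z$, with the following properties:
\begin{itemize}
\item[\rm(a)] $q(y(q,P,z))=0$ for every such triple;
\item[\rm(b)] for every smooth pair $q$ over an algebraically closed field there is such a triple with $P$ separable and $y(q,P,z)\neq0$.
\end{itemize}
\end{thm}

\section{Proof of Theorem \ref{ThFormula}}
\label{ProofFormula}

We begin with one quadratic form. The alternating form below is the matrix version of a Hecke modification of an orthogonal bundle on the projective line. The parity argument is in the spirit of Mumford \cite{Mu}.

For a Laurent series $f$ in $s^{-1}$, with scalar or vector coefficients, write $f=f_++f_-$, where $f_+$ is the polynomial part. Let $\res f$ be the coefficient of $s^{-1}$.

Let $Q$ be a quadratic form on $V=A^{N+1}$ with polar form $B$. Let $P\in A[s]$ be monic of degree $n$, and let $z\in V[s]$ be such that $P$ divides $Q(z)$. Let $\mathcal N$ be the free $A$-module with basis $s^i/P$, $0\leq i<n$. For $c,c'\in\mathcal N$ put
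$$u_c=(cz)_-,\qquad p_c=(cz)_+,\qquad\theta(c)=c\,Q(z)-B(z,p_c),$$
$$M(c',c)=\res\bigl(c'\,\theta(c)\bigr),\qquad C(c)=\res(u_c)\in V.$$
Note that $\theta(c)$ is a polynomial. The form $M$ is bilinear and depends linearly on $Q$. The linear map $C$ does not depend on $Q$.

\begin{lem}
\label{Alternating}
The form $M$ is alternating. An element $c$ lies in its kernel if and only if $P$ divides $\theta(c)$. For such $c$ one has $Q(C(c))=0$.
\end{lem}

\begin{proof}
Since $u_c=cz-p_c$, one has
$$c\,\theta(c)=Q(cz)-B(cz,p_c)=Q(u_c)-Q(p_c).$$
Here $Q(p_c)$ is a polynomial, and $Q(u_c)=Q(C(c))\,s^{-2}+O(s^{-3})$. The coefficient of $s^{-1}$ gives $M(c,c)=0$. The coefficient of $s^{-2}$ gives
$$M\bigl((sc)_-,c\bigr)=\res\bigl(sc\,\theta(c)\bigr)=Q(C(c)),$$
which proves the last assertion. The second assertion holds because $(c',f)\mapsto\res(c'f)$ is a perfect pairing between $\mathcal N$ and $A[s]/(P)$.
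\end{proof}

Put $q_t=q_0+tq_1$ and $b_t=b_0+tb_1$, where $t$ is a new variable. The next lemma is the reflection step of Cassels, Amer and Brumer, written without denominators.

\begin{lem}
\label{Descent}
Let $k\geq1$. Let $v\in V[t]$ have degree at most $k$ and satisfy $q_t(v)=0$. Let $w$ be the coefficient of $t^k$ in $v$. Then the vector
$$\delta_k(v)=q_0(w)\,v-b_t(v,w)\,w$$
has degree at most $k-1$, and $q_t(\delta_k(v))=0$.
\end{lem}

\begin{proof}
Let $w'$ be the coefficient of $t^{k-1}$ in $v$. The coefficients of $t^{2k+1}$ and $t^{2k}$ in $q_t(v)$ give $q_1(w)=0$ and $q_0(w)+b_1(w,w')=0$. So $b_t(v,w)$ has degree at most $k$, and its coefficient of $t^k$ is $2q_0(w)+b_1(w,w')=q_0(w)$. This gives the bound on the degree. As $q_t(w)=q_0(w)$, expanding $q_t(\delta_k(v))$ gives $q_0(w)^2q_t(v)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThFormula}]
{\it The construction and the assertion (a).}
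Write $n=2d+1$. Apply Lemma \ref{Alternating} to the form $Q=q_t$ over the ring $A[t]$. The matrix of $M$ is alternating of size $2d+1$, and its entries have degree at most $1$ in $t$. Let $c(t)\in\mathcal N$ be the vector of its signed Pfaffians of size $2d$. This vector lies in the kernel of $M$, and it has degree at most $d$ in $t$. So
$$v=C(c(t))\in V[t]$$
has degree at most $d$, and $q_t(v)=0$. Put
$$y(q,P,z)=\delta_1\delta_2\cdots\delta_d(v).$$
By Lemma \ref{Descent} this is a constant vector $y$ with $q_0(y)+tq_1(y)=0$. So $q(y)=0$. Since $P$ is monic, every step is given by universal polynomials.

\smallskip
{\it The assertion (b).} Let $q$ be a smooth pair over an algebraically closed field $\Omega$. We run the construction backwards.

\smallskip
Step (i). Choose $w_0\in\hat X_q$. The linear form $b_1(w_0,-)$ is non-zero. The quadric $\{q_1=0\}$ is smooth along $X_q$, so its singular locus is finite. Therefore it is reduced and irreducible, and lies in no hyperplane. It is not contained in $\{q_0=0\}$. Taking general points of this quadric, we find vectors $w_1,\dots,w_{d+1}$ such that
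$$q_0(w_k)=1,\quad q_1(w_k)=0,\quad b_1(w_k,-)\neq0,\quad b_1(w_{k-1},w_k)\neq0.$$
As $q_t(w_k)=1$, the reflection $r_k(\xi)=\xi-b_t(\xi,w_k)w_k$ is an involutive isometry of $(V[t],q_t)$. Put $v_0=w_0$ and $v_k=r_k(v_{k-1})$. Each $v_k$ is unimodular over $\Omega[t]$, and $q_t(v_k)=0$. By induction, $v_k$ has degree $k$ and leading coefficient $\mu_kw_k$, where $\mu_0=1$ and $\mu_k=-\mu_{k-1}b_1(w_{k-1},w_k)\neq0$. Consequently
\begin{equation}
\label{Back}
\delta_k(v_k)=\mu_k^2\,r_k(v_k)=\mu_k^2\,v_{k-1}.
\end{equation}

Step (ii). Put $z=v_{d+1}(s)$ and $g=q_1(z)\in\Omega[s]$. Then $q_0(z)=-sg$, and $q_0(z)$ has degree $2d+2$. So $\deg g=n$. Let $P$ be the monic scalar multiple of $g$. Since $\deg z=d+1<n$, the triple $(q,P,z)$ is of the required kind.

\begin{clm}
\label{Key}
For this triple, $v=C(c(t))$ is a non-zero constant multiple of $v_d$.
\end{clm}

Work over the field $F=\Omega(t)$ with $Q=q_t$. Then $Q(z)=(t-s)\,g(s)$. Let
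$$r(\xi)=\xi-\frac{B(z,\xi)}{Q(z)}\,z$$
be the reflection in $z$ of $V\otimes F((s^{-1}))$. Since $\deg Q(z)=2\deg z$, it preserves $s^{-1}V\otimes F[[s^{-1}]]$. On the coefficient of $s^{-1}$ it acts as the reflection in the leading coefficient of $z$, that is, as $r_{d+1}$.

Let $c$ lie in the kernel of $M$ over $F$. By Lemma \ref{Alternating}, $\theta(c)=gf$ with $f\in F[s]$. One has $B(z,u_c)=2c\,Q(z)-B(z,p_c)=c\,Q(z)+\theta(c)$. Hence
$$r(u_c)=u_c-cz-\frac{\theta(c)}{Q(z)}\,z=-p_c+\frac{f(s)\,z(s)}{s-t}.$$
The left hand side has no polynomial part. Therefore
\begin{equation}
\label{Kernel}
r(u_c)=f(t)\,\frac{v_{d+1}(t)}{s-t},\qquad C(c)=f(t)\,r_{d+1}(v_{d+1})=f(t)\,v_d.
\end{equation}
Here $f(t)\in F$ is the value of $f$ at $s=t$. If $f(t)=0$, then $u_c=0$, so $cz$ is a polynomial vector. As $z$ is unimodular, this forces $c=0$. Thus the linear form $c\mapsto f(t)$ is injective on the kernel of $M$.

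It follows that $M$ has rank $2d$ over $F$. So the Pfaffian vector $c(t)$ is non-zero. By (\ref{Kernel}), $v=\varphi\,v_d$ with $\varphi\in F^\times$. Since $v$ is a polynomial vector and $v_d$ is unimodular, $\varphi\in\Omega[t]$. Since $\deg v\leq d=\deg v_d$, it is constant. The Claim is proved.

\smallskip
Step (iii). Each $\delta_k$ is homogeneous of degree $3$. By Claim \ref{Key} and (\ref{Back}), the vector $y(q,P,z)$ is a non-zero multiple of $w_0$.

It remains to make $P$ separable. Let $\mathcal H$ be the $\Omega$-scheme of pairs $(P,z)$ as in the Theorem for which $z$ is unimodular modulo $P$. A point of $\mathcal H$ over an $\Omega$-algebra $A$ consists of a monic $P$ of degree $n$ and a point of $\hat X_q$ over $A[s]/(P)$. Since $\hat X_q$ is smooth, the infinitesimal lifting criterion shows that the map $\mathcal H\to\Aff^n$, $(P,z)\mapsto P$, is smooth. In particular it is open. We have seen that the open subset $\{y\neq0\}$ of $\mathcal H$ is non-empty. So its image contains a separable polynomial.
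\end{proof}

\section{Proof of Theorem \ref{ThMoving}}
\label{ProofMoving}

Write $X=X_q$ and $T=T_x$. For a non-zero linear form $\lambda$ on $\Omega^2$, considered up to a scalar, put $q_\lambda=\lambda\circ q$ and $b_\lambda=\lambda\circ b$. Let $H_\lambda\subset V$ be the kernel of $b_\lambda(x,-)$. These are hyperplanes, and any two distinct ones meet in $T$. Put
$$\Sing(q_\lambda)=\{p\in V\ :\ b_\lambda(p,-)=0,\ q_\lambda(p)=0\}.$$
This is a linear subspace. It equals the radical of $b_\lambda$ if the characteristic is not $2$. In characteristic $2$ it has codimension at most one in that radical.

\begin{lem}
\label{Vertices}
The space $\Sing(q_\lambda)$ does not meet $\hat X_q$, and has dimension at most one. If $N=4$, it is zero for all but finitely many $\lambda$.
\end{lem}

\begin{proof}
It does not meet $\hat X_q$, because $b(p,-)$ is onto for $p\in\hat X_q$. If its dimension were at least two, it would contain a non-trivial zero of a second member of the pencil, hence a point of $\hat X_q$.

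Let $N=4$. If the last assertion fails, the generic member $q_t=q_0+tq_1$ is singular over an algebraic closure of $\Omega(t)$. The radical of $b_t$ then has dimension one. Indeed, in characteristic $2$ its dimension is odd and at most two. So the singular subspace equals the radical, and is spanned by a vector $p\in V\otimes\Omega(t)$. Differentiating $q_t(p)=0$ with respect to $t$ gives $q_1(p)=0$. Thus $q(p)=0$, contrary to the first assertion.
\end{proof}

Let $Z\subset X$ be the closure of the set of points given by the non-zero values of $\rho_x$. It is irreducible or empty.

\begin{lem}
\label{Reach}
Let $a\in T$ satisfy $q_\lambda(a)=0$, $q(a)\neq0$ and $a\notin\Omega x+\Sing(q_\lambda)$. Then
$$U_{\lambda,a}=\{[y]\in X\cap\Pro(H_\lambda)\ :\ y\notin T,\ b_\lambda(a,y)\neq0\}$$
is non-empty, has dimension $N-3$, and is contained in $Z$.
\end{lem}

\begin{proof}
The form $b_\lambda(a,-)$ is non-zero on $H_\lambda$. Otherwise it would equal $\mu\,b_\lambda(x,-)$ for some $\mu$, and $a-\mu x$ would lie in $\Sing(q_\lambda)$. So there is $y\in H_\lambda-T$ with $b_\lambda(a,y)\neq0$. These conditions persist when multiples of $a$ and $x$ are added to $y$. Adding a multiple of $a$, we get $q_\lambda(y)=0$. Now $q(y)$ lies in $\ker\lambda$, which is spanned by $b(x,y)$. Adding a multiple of $x$, we get $q(y)=0$. So $U_{\lambda,a}$ is a non-empty open subset of a hyperplane section of $X$.

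Let $[y]\in U_{\lambda,a}$. Both $q(a)$ and $b(x,y)$ span $\ker\lambda$. Scale $y$ so that $b(x,y)=-q(a)$. Then $a'=y+\varepsilon(q(a))$ lies in $T$. For this $a'$, in (\ref{Rho}) one has $c=y$ and $D_1=D_2=0$. Moreover $D_3\neq0$, since $b(a,y)\notin\ker\lambda$. Thus $\rho_x(a,a')=D_3^2\,y$ and $[y]\in Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThMoving}]
{\it The assertion (1).} The rational map $a\mapsto[q(a)]$ from $T$ to $\Pro^1$ is not constant. So for almost all $\lambda$ the set $\{a\in T: q_\lambda(a)=0,\ q(a)\neq0\}$ is non-empty, and then its dimension is $N-2$. By Lemma \ref{Vertices}, for almost all $\lambda$ it is not contained in $\Omega x+\Sing(q_\lambda)$. For $N\geq5$ this follows by comparing dimensions, and for $N=4$ it follows from $q(x)=0$.

By Lemma \ref{Reach}, the irreducible variety $Z$ contains infinitely many pairwise disjoint locally closed subsets of dimension $N-3$. So $Z=X$. The set of values of $\rho_x$ is stable under scalars, so the non-zero ones are dense in $\hat X_q$.

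\smallskip
{\it The assertion (2).} Let $q_\lambda$ vanish on $T$. Then $q_\lambda|_{H_\lambda}=\ell\,\ell'$, where $\ell$ is an equation of $T$ in $H_\lambda$ and $\ell'$ is a linear form. The subspace $W=\{\ell=\ell'=0\}$ of $H_\lambda$ has dimension at least $N-2$, and $b_\lambda(W,H_\lambda)=0$. Hence $W\cap\Sing(q_\lambda)$ has codimension at most one in $W$. By Lemma \ref{Vertices} we get $N=4$ and $\dim W=2$, and the line $\Pro(W)$ is not contained in $X$. So $T'=\ker\ell'$ is a three-dimensional subspace with $T\cap T'=W$. It contains $x$, since $b_\lambda(x,-)$ vanishes on $H_\lambda$.

Let $q'$ be another member of the pencil. Its restriction to $T$ factors through the two-dimensional space $T/\Omega x$, where it has a non-trivial zero. So $x$ lies on a line of $X$.

The surface $X$ contains no plane. So $X\cap\Pro(T')$ is a conic through $x$. A line of $X$ through $x$ lies in $\Pro(T)$. If such a line were a component of this conic, it would be $\Pro(W)$, which is impossible. Hence the conic is irreducible and is not a double line.

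A general $a\in T$ satisfies the hypotheses of Lemma \ref{Reach}. The curve $U_{\lambda,a}$ lies in the conic, so $Z$ contains the conic. The surface $X$ is a del Pezzo surface of degree $4$, and has $16$ lines \cite[Ch.~IV]{Ma}. Their union cannot contain $Z$. So some non-zero value of $\rho_x$ lies outside it.
\end{proof}

\section{A basic quasi-section}
\label{Basic}

We use the following theorem of Gabber \cite[Thms.~2.1 and 2.4]{IT}, for the prime $\ell=2$. {\it If $\Gamma$ is an integral separated scheme of finite type over $\ZZ[1/2]$, then there is a projective, surjective, generically finite morphism $\Gamma'\to\Gamma$ of odd degree, with $\Gamma'$ regular and integral.}

\begin{prop}
\label{BasicProp}
Let $R$ be a regular semi-local domain with infinite residue fields and with fraction field $K$. Assume that $R$ is a localization of a domain $A$ which is either
\begin{itemize}
\item[\rm(a)] of finite type over $\ZZ[1/2]$, or
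\item[\rm(b)] smooth over $\Lambda$, where $\Lambda=\ZZ$ or $\Lambda=\mathbb F_p$.
\end{itemize}
Let $X$ be a smooth projective $R$-scheme of constant relative dimension with $X(K)\neq\emptyset$. Then $X$ has a quasi-section of odd degree.
\end{prop}

\begin{proof}
(a) Embed $X$ in $\Pro^j_R$. Let $\Gamma$ be the closure in $\Pro^j_A$ of a $K$-point of $X$. Take $\Gamma'$ as in Gabber's theorem and put $Y=\Gamma'\otimes_AR$. This is a regular integral projective $R$-scheme of odd degree, and it maps to $X$. Since $R$ and $Y$ are regular, $Y\to\Spec R$ is a local complete intersection morphism. Its virtual relative dimension is constant, and equals $0$ at the generic point.

(b) If $X$ has relative dimension $0$, then $X(R)=X(K)$. So assume that the relative dimension is positive. After inverting an element of $A$, we have $X=\mathcal X\otimes_AR$ with $\mathcal X$ smooth and projective over $A$. Let $d$ and $m$ be the relative dimensions of $A$ and of $\mathcal X$ over $\Lambda$.

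Among the closures in $X$ of closed points of $X_K$ of odd degree, choose one, say $\Gamma$, with $h(\Gamma)$ minimal. Let $G$ be the normalization of the closure of $\Gamma$ in $\mathcal X$. Let $\bar G$ be a normal integral projective $\Lambda$-scheme which contains $G$ as an open subscheme. It is flat over $\Lambda$ with fibres of pure dimension $d$.

The graph $G\to\mathcal X\times_\Lambda\bar G$ is a section over $G$ of the smooth second projection. So it is a regular embedding of codimension $m$. It is closed, because $G$ is finite over $\mathcal X$. After localization we get a regular closed embedding of codimension $m$,
$$Y=G\otimes_AR\ \subset\ Z=X\times_\Lambda\bar G.$$
Here $Z$ is flat and projective over $R$ with fibres of pure dimension $m$. The degree of $Y$ is odd, and $h(Y)=h(\Gamma)$. Let $\Sigma\subset Z$ be the preimage of the non-regular locus of $\bar G$. As $\bar G$ is normal, the fibres of $\Sigma$ over $R$ have dimension less than $m$.

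Apply Lemma \ref{Link}, with $\mathcal S$ consisting of $\tilde Z$ and the closed fibres of $\Sigma-Y$. By (ii), the finite scheme $Y'_K$ supports a zero-cycle of odd degree. So it has a point of odd degree. The image of this point in $X_K$ has odd degree as well, and its closure lies in the image of $Y'$. By (iii) and the minimality of $h(\Gamma)$ we get $h(Y)=0$.

Hence $Y'$ does not meet $E$. By (i) it does not meet the closed fibres of $\Sigma-Y$. Being proper over $R$, it does not meet $\Sigma$ at all. So $Y'$ lies in the regular scheme $Z-(Y\cup\Sigma)$, and by (i) it is cut out there by a regular sequence of length $m$. Thus $Y'$ is a quasi-section, and its degree $(L_K^m)$ is odd.
\end{proof}

\begin{defn}
Let $R$ be a semi-local ring. A cubic step over $R$ is an algebra $R[s]/(f)$, where $f$ is a monic cubic polynomial which is separable modulo every maximal ideal, and irreducible modulo every maximal ideal with finite residue field. A cubic tower is a sequence $R=R_0\subset R_1\subset\cdots$ of cubic steps.
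\end{defn}

Cubic towers exist by the Chinese remainder theorem. The ring $R_k$ is semi-local, and is finite \'etale of rank $3^k$ over $R$. For any number $c$, all residue fields of $R_k$ have more than $c$ elements once $k$ is large.

\begin{thm}
\label{OddPoint}
Let $R$ be a regular semi-local domain with fraction field $K$, satisfying {\rm(a)} or {\rm(b)} of Theorem \ref{Main}. Let $X$ be a smooth projective $R$-scheme of constant relative dimension with $X(K)\neq\emptyset$. Then $X(R')\neq\emptyset$ for some finite \'etale $R$-algebra $R'$ of odd rank.
\end{thm}

\begin{proof}
We use two theorems of Popescu. By \cite{Po2}, every regular local ring is a filtered colimit of regular local rings essentially of finite type over $\ZZ$. By \cite{Po1}, every regular homomorphism of Noetherian rings is a filtered colimit of smooth ones. The first theorem applies in case (a). The second applies in case (b), to $\ZZ\to R$ or to $\mathbb F_p\to R$.

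Embed $X$ in a projective space. Represent a $K$-point by a non-zero vector with coordinates in $R$. The smooth scheme $X$, this vector, and in case (a) the element $1/2$, all descend to some term of the colimit. Localize that term at the preimages of the maximal ideals of $R$. Since $R$ is a domain, the result is a regular semi-local domain, and the vector is non-zero over it. So we may assume that $R$ is a localization of a domain $A$ as in Proposition \ref{BasicProp}.

Let $R(u)$ be the localization of $R[u]$ at the polynomials which are non-zero modulo every maximal ideal of $R$. It has infinite residue fields. Propositions \ref{BasicProp} and \ref{Etale} give a point of $X$ over a finite \'etale $R(u)$-algebra of odd rank. The algebra and the point are defined over $R[u]_f$ for one such polynomial $f$. In a cubic tower over $R$, for large $k$ there is $u_0\in R_k$ such that $f(u_0)$ is a unit. Specializing $u$ to $u_0$ gives a point of $X$ over a finite \'etale $R_k$-algebra of odd rank. Its rank over $R$ is odd too.
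\end{proof}

\section{Proof of Theorems \ref{Main} and \ref{Springer}}
\label{Final}

We shall use the following elementary fact several times. A non-zero polynomial of degree at most $c$ over a field $\Omega$ does not vanish identically on $\kappa^j$, if $\kappa\subset\Omega$ is a subfield with more than $c$ elements. Choices made modulo the maximal ideals of a semi-local ring are lifted by the Chinese remainder theorem.

\begin{lem}
\label{Ordinary}
Let $q$ be a smooth pair over a semi-local ring $A$ whose residue fields have more than $192$ elements. If $q$ has a unimodular zero, then it has an ordinary one.
\end{lem}

\begin{proof}
By Theorem \ref{ThMoving} we may assume that $N=4$. Let $x$ be a unimodular zero. Let $\Omega$ be an algebraic closure of the residue field at a maximal ideal. In both cases of Theorem \ref{ThMoving}, some non-zero value of $\rho_x$ over $\Omega$ lies on none of the $16$ lines. Choose a product $\phi$ of $16$ linear forms which vanishes on all the lines but not at this value. Then $\phi\circ\rho_x$ is a non-zero polynomial of degree at most $192$.

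So there is $(a,a')\in T_x\times T_x$ such that, modulo every maximal ideal, the vector $\rho_x(a,a')$ is non-zero and lies on no line. By Theorem \ref{ThMoving}(2) it is ordinary.
\end{proof}

\begin{prop}
\label{Generic}
Under the hypotheses of Theorem \ref{Springer}, let $X_q(R')\neq\emptyset$, and let $(R_k)$ be a cubic tower over $R$. Then $X_q(R_k)\neq\emptyset$ for some $k$.
\end{prop}

\begin{proof}
Let $n$ be the rank of $R'$. We may assume that $n\geq3$. After replacing $R$ by $R_1$ and $R'$ by $R'\otimes_RR_1$, Lemma \ref{Ordinary} gives an ordinary zero $x\in V\otimes R'$. Consider the finitely generated projective $R$-module
$$\mathcal P=R'\times T_x\times T_x.$$
Let $A$ be an $R$-algebra. Let $\pi=(\sigma,a,a')\in\mathcal P\otimes_RA$ be such that $1,\sigma,\dots,\sigma^{n-1}$ is a basis of $R'\otimes_RA$. Let $P$ be the characteristic polynomial of $\sigma$. Let $z$ be the polynomial vector of degree less than $n$ with $z(\sigma)=\rho_x(a,a')$. Then $P$ divides $q_0(z)$ and $q_1(z)$. So Theorem \ref{ThFormula} gives a zero
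$$y(\pi)=y(q,P,z)\in V\otimes_RA$$
of $q$. Its formation commutes with base change in $A$.

Let $\mm$ be a maximal ideal of $R$, and let $\Omega$ be an algebraic closure of $R/\mm$. Identify $R'\otimes_R\Omega$ with $\Omega^n$. Then $x$ becomes a tuple of ordinary zeros $x_1,\dots,x_n$, and
$$\mathcal P\otimes_R\Omega=\prod_{i=1}^n\bigl(\Omega\times T_{x_i}\times T_{x_i}\bigr).$$
Let $\mathcal D\subset\Omega^n$ be the set of tuples $(s_i)$ with distinct entries, and let $\mathcal C=\hat X_q\cup\{0\}$. By interpolation, $y(q,P,z)$ is a regular function of the roots $s_i$ of $P$ and of the values $z(s_i)$. It is thus a regular function on the irreducible variety $\mathcal D\times\mathcal C^n$. By Theorem \ref{ThFormula}(b) it is not identically zero. By Theorem \ref{ThMoving}(1), each $\rho_{x_i}$ is a dominant map to $\mathcal C$. So there is a non-zero polynomial $f_\mm$ on $\mathcal P\otimes_R\Omega$ such that $y(\pi)$ is defined and non-zero whenever $f_\mm(\pi)\neq0$.

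Take $k$ so large that every residue field of $R_k$ has more than $\max_\mm\deg f_\mm$ elements. Embed each of these fields in the corresponding $\Omega$. There is $\pi\in\mathcal P\otimes_RR_k$ at whose reductions the polynomials $f_\mm$ do not vanish. By Nakayama's lemma $y(\pi)$ is defined. It is a unimodular zero of $q$ over $R_k$.
\end{proof}

\begin{prop}
\label{Cubic}
Let $q$ be a smooth pair over a semi-local ring $A$ whose residue fields have more than $48$ elements. Let $A'$ be a cubic step over $A$. If $X_q(A')\neq\emptyset$, then $X_q(A)\neq\emptyset$.
\end{prop}

\begin{proof}
We take the fourth point of $X_q$ in the plane through three conjugate points. Let $z\in V\otimes A'$ be a zero of $q$. Let $z_1,z_2,z_3$ be its conjugates over a finite \'etale cover of $A$ which splits $A'$. Put
$$\beta_1=b(z_2,z_3),\qquad\beta_2=b(z_3,z_1),\qquad\beta_3=b(z_1,z_2),$$
$$\Delta_1=\beta_2\wedge\beta_3,\qquad\Delta_2=\beta_3\wedge\beta_1,\qquad\Delta_3=\beta_1\wedge\beta_2,$$
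$$y=\Delta_2\Delta_3\,z_1+\Delta_3\Delta_1\,z_2+\Delta_1\Delta_2\,z_3.$$
The vector $y$ is symmetric in $z_1,z_2,z_3$, so it descends to $V$. From $\sum_i\Delta_i\beta_i=0$ we get
$$q(y)=\Delta_1\Delta_2\Delta_3\sum_i\Delta_i\beta_i=0,\qquad b(z_1,y)=-\Delta_1^2\,\beta_1.$$
So $y$ is non-zero at every geometric point where $\Delta_1\Delta_2\neq0$.

The residue fields of $A'$ have at least $49^3$ elements. By Lemma \ref{Ordinary} there is an ordinary zero $x$ over $A'$. We take $z=\rho_x(a,a')$, and choose $(a,a')$ modulo each maximal ideal of $A$ as follows.

Let $\kappa$ be the residue field and let $\Omega$ be its algebraic closure. The function $\Delta_1=b(z_1,z_3)\wedge b(z_1,z_2)$ is not identically zero on $\hat X_q^3$, because $b(z_1,-)$ is onto and $\hat X_q$ spans $V\otimes\Omega$. By Theorem \ref{ThMoving}(1), it pulls back to a non-zero polynomial on $(T_x\times T_x)\otimes_A\Omega$. Its degree is at most $4\cdot12=48$. The same holds for $\Delta_2$.

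If $\kappa$ is infinite, choose a $\kappa$-point with $\Delta_1\Delta_2\neq0$. If $\kappa$ is finite, choose a $\kappa$-point with $\Delta_1\neq0$. In that case $A'\otimes_A\kappa$ is a field, so the Frobenius automorphism permutes the $z_i$, and hence the $\Delta_i$, cyclically. Thus $\Delta_2\neq0$ as well. With these choices $y$ is a unimodular zero of $q$ over $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Springer}]
Take a cubic tower over $R$. By Proposition \ref{Generic}, $X_q(R_k)\neq\emptyset$ for some $k$. Now apply Proposition \ref{Cubic} $k$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
By Theorem \ref{OddPoint}, $X_q$ has a point over a finite \'etale $R$-algebra of odd rank. By Theorem \ref{Springer} it has an $R$-point.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
(i) On the fibres of $X$, the bundles $\omega^{-1}$ and $\omega^{-2}$ have no higher cohomology, and $\omega^{-1}$ embeds each fibre in $\Pro^4$ as a complete intersection of two quadrics. By cohomology and base change, $H^0(X,\omega^{-1})$ is free of rank $5$, and the kernel of
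$$\operatorname{Sym}^2H^0(X,\omega^{-1})\to H^0(X,\omega^{-2})$$
is free of rank $2$. Both commute with base change. So $X\cong X_q$ for a smooth pair $q$, and Theorem \ref{Main} applies.

(ii) Put $q=(f_0-\alpha_0w^2,\,f_1-\alpha_1w^2)$. By Theorem \ref{Main} and Lemma \ref{Ordinary}, $q$ has an ordinary zero $x$ over $R$. No geometric fibre of $X_q$ lies in the hyperplane $w=0$. So by Theorem \ref{ThMoving}(1), the coordinate $w$ of some $\rho_x(a,a')$ is a unit of $R$. Dividing by this unit gives the required solution.
\end{proof}

\end{document}
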